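\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathbb{H}_N}
\newcommand{\net}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Low-Rank Perspective on Confinement and\\ Power-Law Spectra in Multi-Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of whether a polynomial potential with a coercive leading part keeps the matrices of a Hermitian multi-matrix model bounded as their size $N$ grows. In general it does not. For an explicit family of coercive quartic models at fixed low temperature, the $k$th largest singular value has exact order $(N/k)^{1/\alpha}$, where $\alpha$ depends on the coupling and takes every value in $(4,\infty)$. On an open set of quartic potentials, high moments diverge in the 't~Hooft limit and Voiculescu's variational problem for free entropy has no solution. Conversely, every coercive potential of degree $p$ controls a moment of some order strictly larger than $p$, and the operator norm is bounded when the leading part is close to a convex one, whatever the lower-order terms. The proofs rest on the fact that a sample from the model nearly minimizes the energy among all of its low-rank perturbations.
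\end{abstract}

\section{Introduction}

Matrix integrals are a meeting point of probability, combinatorics and quantum field theory. A multi-matrix model weights a tuple $X$ of Hermitian $N\times N$ matrices by $\exp(-N\Tr V(X))$, where $V$ is a non-commutative polynomial. Since the work of 't~Hooft~\cite{tH} and Br\'ezin et al.~\cite{BIPZ}, the main objects of interest have been the limits of normalized traces of words in $X$ as $N\to\infty$. Before asking whether these quantities converge, one needs to know that they stay bounded. We call this the confinement problem.

For one matrix the answer is classical. If $V$ has even degree and a positive leading coefficient, then the eigenvalues stay in a fixed interval, and their empirical distribution converges to the solution of a variational problem~\cite{BAG,Joh}. For several matrices, Voiculescu~\cite[Section~3.7]{V02} posed the corresponding problem of maximizing free entropy minus energy. Its solutions are known as free Gibbs laws. For strongly convex potentials, the operator norms are bounded and the limit is well understood~\cite{GMS06,GS09,JLS}.

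Much less is known without convexity. Guionnet and Maurel-Segala~\cite{GMS22} proved norm bounds for \emph{trapping} potentials, which are defined by an infinite family of trace inequalities. Their examples include sums of even powers of the variables, squares of commutators and lower-order terms. Jekel et al.~\cite{JLS} constructed free Gibbs laws for a class of potentials of quadratic growth. Diez and Jekel~\cite{DJ} recently obtained norm bounds for Lipschitz perturbations of the Gaussian model, and they describe the trapping theorem as essentially the only earlier result in the non-convex setting. The question also matters for the matrix bootstrap~\cite{Lin,KZ}, which works with limiting moments of every order. In explaining why that method converges, Lin~\cite[Section~4.1]{Lin} suggests that spectral tails lighter than any power are likely for polynomial actions that are bounded below. Power-law tails do appear in Yang--Mills integrals~\cite{KS}, but those have flat directions, and their tails are already heavy at finite $N$.

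\subsection{From elliptic regularity to matrix integrals}

The natural analogue of a positive leading coefficient is \emph{coercivity}: if $V$ has degree $p$, then the trace of its leading part dominates $\sum_i\Tr X_i^p$, uniformly in $N$. Such a potential has no flat directions. It controls the $p$th moment, and the issue is how much more it controls.

A similar issue arises in the calculus of variations, where a coercive energy controls a $p$th power integral of the gradient. Comparing a minimizer with its modifications on small balls gives a reverse H\"older inequality, and hence slightly better integrability~\cite{Mey,Geh,GG}. For systems this may be all that is true, since De Giorgi~\cite{DG} found unbounded minimizers.

We show that multi-matrix models follow the same pattern. A modification on a small ball is replaced by a perturbation of small rank. Perturbations of rank $k$ have $O(kN)$ degrees of freedom, while the energy carries a factor $N$. Hence, up to a logarithm, none of them can lower the energy of a typical sample by more than $O(k)$. We use this single fact for both upper and lower bounds on the spectrum.

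\subsection{Our contributions}

\paragraph{Coercive potentials:} For every coercive potential of degree $p$, there is some $q>p$ such that the $k$th singular value is $O((N/k)^{1/q})$. It follows that the free energy of the model, with no norm cut-off, equals the supremum in Voiculescu's variational problem.

\paragraph{Convex leading parts:} If the leading part is close to a coercive convex form, then the operator norm is bounded, with tails of order $\exp(-cNR^p)$. The lower-order terms are arbitrary, so the potential may have many wells.

\paragraph{Power-law spectra:} Our main result is that coercivity does not imply confinement. For a family of coercive quartic models of four Hermitian matrices, we prove matching upper and lower bounds of order $(N/k)^{1/\alpha}$ on the singular values. The exponent $\alpha$ is explicit and ranges over $(4,\infty)$. Thus no moment of order above four is controlled for all coercive quartics.

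\paragraph{Non-existence of free Gibbs laws:} Power-law lower bounds persist under all small changes of the coefficients. For this open set of potentials, the supremum in Voiculescu's problem is finite and is not attained.

\medskip
Section~\ref{sec:setup} defines the models and states the comparison principle. Section~\ref{sec:upper} contains the general upper bounds, and Section~\ref{sec:quartic} treats the quartic models. Section~\ref{sec:disc} lists some remaining questions. All proofs are in the appendices.

\paragraph{Notation.} Let $\Herm$ be the space of Hermitian $N\times N$ matrices. For any matrix $M$, write $s_1(M)\ge s_2(M)\ge\cdots$ for its singular values, continued by zeros, and $\|M\|=s_1(M)$. With $p$ the degree of the potential, set
\[
|M|_k:=\Big(\frac1k\sum_{j\le k}s_j(M)^p\Big)^{1/p},\qquad k=1,2,\dots
\]
This is a unitarily invariant norm~\cite[Chapter~IV]{Bh}. It is non-increasing in $k$, and $s_k(M)\le|M|_k\le\|M\|$. For a tuple $X$, each of $s_k(X)$, $|X|_k$, $\|X\|$ and $\rank X$ means the maximum over the components. The positive constants $c,C$ may change from line to line. They may depend on the potential, but never on $N$, on the inverse temperature $\beta$, or on ranks and indices. We write $a\asymp b$ if $cb\le a\le Cb$.

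\section{Background and problem formulation}\label{sec:setup}

We first introduce the models and the variational problem, and then state the comparison principle behind all of our results.

\subsection{Matrix models and coercivity}

Let $V$ be a self-adjoint polynomial of even degree $p\ge2$ in $d$ non-commuting self-adjoint variables, and let $P$ be its homogeneous part of degree $p$. Our standing assumption is the following.
\begin{enumerate}[label={\bf(A)}]
\item\label{A} There is some $\kappa>0$ such that $\Tr P(X)\ge\kappa\sum_{i=1}^d\Tr X_i^p$ for all $N$ and all $X\in\Herm^d$.
\end{enumerate}
By H\"older's inequality and scaling, this is equivalent to the bound $\Tr V(X)\ge c\sum_i\Tr X_i^p-CN$. For $\beta\ge1$, we draw $X\in\Herm^d$ from the Gibbs measure
\begin{equation}\label{eq:gibbs}
\Prob(dX)=Z_N^{-1}\exp\big(-\beta N\Tr V(X)\big)\,dX,
\end{equation}
where $dX$ is Lebesgue measure for the Hilbert--Schmidt inner product. Smaller values of $\beta$ can be absorbed into $V$. For fixed $N$, all moments of this measure are finite. The confinement problem asks whether $\|X\|$, or at least each normalized moment, stays bounded as $N\to\infty$ with $V$ and $\beta$ fixed.

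\subsection{The variational problem for free entropy}

Let $x$ be a $d$-tuple of bounded self-adjoint operators in a tracial von Neumann algebra $(\mathcal M,\tau)$. Let $\Gamma_R(x;m,N,\epsilon)$ be the set of $X\in\Herm^d$ with $\|X\|<R$ whose normalized moments of degree at most $m$ differ by less than $\epsilon$ from those of $x$. The microstates free entropy~\cite{V94} is
\[
\chi(x):=\sup_R\,\inf_{m,\epsilon}\,\limsup_{N\to\infty}\Big\{N^{-2}\log\operatorname{vol}\Gamma_R(x;m,N,\epsilon)+\tfrac d2\log N\Big\}.
\]
Any fixed $R>\|x\|$ attains the supremum~\cite[Section~2.2]{V02}. Voiculescu's variational problem is to find the maximizers in
\begin{equation}\label{eq:var}
\mathcal V:=\sup_x\big\{\chi(x)-\beta\,\tau(V(x))\big\},
\end{equation}
where $x$ ranges over all such tuples. A \emph{free Gibbs law} is the law of a maximizer. We also define
\[
F:=\limsup_{N\to\infty}\Big\{\frac{\log Z_N}{N^2}+\frac d2\log N\Big\},\qquad
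F(R):=\limsup_{N\to\infty}\Big\{\frac{\log\big(Z_N\Prob(\|X\|\le R)\big)}{N^2}+\frac d2\log N\Big\}.
\]
Thus $F$ is the upper free energy of the model, and $F(R)$ is its version with a norm cut-off, the free pressure of Hiai~\cite{Hiai}.

\subsection{From Gibbs measures to near-minimizers}

The next result bounds the gain in energy from any low-rank perturbation, including one chosen after seeing the sample.

\begin{proposition}\label{prop:quasi}
There is a constant $C_0$, depending only on $d$, $p$ and a bound on the coefficients of $V$, with the following property. For an integer $r\ge1$ and $t\ge0$, let $\Omega_r(t)$ be the event that
\begin{equation}\label{eq:quasi}
\Tr V(X)-\Tr V(X+Y)\le\frac{C_0k}{\beta}\log\big(1+\beta+|X|_k+|Y|_k\big)+\frac{t}{\beta N}
\end{equation}
for all integers $k\ge r$ and all $Y\in\Herm^d$ with $\rank Y\le k$. Then $\Prob(\Omega_r(t))\ge1-e^{-rN-t}$.
\end{proposition}
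\noindent The proof, in Appendix~\ref{app:quasi}, combines translation invariance of Lebesgue measure with a covering argument.

We abbreviate $\Omega_r:=\Omega_r(0)$, and note that these events increase with $r$. It is important that the logarithm in~\eqref{eq:quasi} involves $|X|_k$ and not $\|X\|$. The latter would cost a factor $\log N$, which would destroy all information on eigenvalues of constant size.

\section{Results for general potentials}\label{sec:upper}

In this section we determine what follows from coercivity alone, and then give a condition on the leading part that ensures confinement.

\subsection{Higher moments under coercivity}

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{A}, there are constants $q>p$ and $C$ such that, for all $\beta\ge1$ and $1\le r\le N$, with probability at least $1-e^{-rN}$,
\[
s_k(X)\le|X|_k\le C\,(N/k)^{1/q}\qquad\text{for all } r\le k\le N.
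\]
\end{theorem}
\noindent The proof is in Appendix~\ref{app:upper}.

Taking $r=1$ shows that $\|X\|\le CN^{1/q}$, and that $N^{-1}\Tr|X_i|^\gamma$ is bounded for each $\gamma<q$, with probability at least $1-e^{-N}$. The strict inequality $q>p$ means that large eigenvalues carry a negligible part of the energy. This allows us to remove the cut-off from the variational formula.

\begin{corollary}\label{cor:var}
Under Assumption~\ref{A}, the numbers $F$ and $\mathcal V$ are finite and equal. Moreover, $0\le F-F(R)\le C\beta R^{-(q-p)}$ for all $R\ge C$.
\end{corollary}
\noindent The proof is in Appendix~\ref{app:var}. For the entropy of a fixed bounded tuple, the removal of the cut-off is due to Belinschi and Bercovici~\cite{BB}.

\medskip\noindent\emph{Proof overview:} We apply Proposition~\ref{prop:quasi} to the perturbation that deletes the $k$ largest eigenvalues of each matrix. This gives the reverse H\"older inequality $|X|_k\le C(1+s_{k+1}(X))$. A discrete form of Gehring's argument~\cite{Geh} then improves the exponent.

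\subsection{Confinement under a convex leading part}

A self-adjoint polynomial $P_0$ is \emph{trace convex} if $X\mapsto\Tr P_0(X)$ is convex on $\Herm^d$ for every $N$.

\begin{theorem}\label{thm:convex}
Let $P_0$ be a trace convex homogeneous polynomial of degree $p$ that satisfies Assumption~\ref{A}. There is some $\epsilon>0$, depending only on $P_0$, such that if the coefficients of the leading part of $V$ are within $\epsilon$ of those of $P_0$, then
\[
\Prob\Big(\|X\|^p>C\Big(1+\frac t{\beta N}\Big)\Big)\le e^{-N-t}\qquad\text{for all } N\ge1,\ \beta\ge1,\ t\ge0.
\]
\end{theorem}
\noindent The proof is in Appendix~\ref{app:convex}.

For large $R$ this gives $\Prob(\|X\|>R)\le\exp(-c\beta NR^p)$, as in the one-matrix model. Admissible leading parts include $\Tr(\sum_iA_i\otimes X_i)^p$ for any linearly independent Hermitian matrices $A_i$. The convex theory~\cite{GMS06,GS09} needs convexity of the whole potential, whereas here the terms of degree below $p$ are unrestricted. The theorem complements the trapping criterion~\cite{GMS22}, which does not include all convex potentials but does include some that violate Assumption~\ref{A}.

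\section{Power-law spectra in quartic models}\label{sec:quartic}

We now show that some hypothesis beyond coercivity is needed for confinement, already in degree four.

\subsection{An explicit family and its tail exponent}

Take $d=4$, and define
\[
B_1:=X_1+iX_2,\quad B_2:=X_3+iX_4,\qquad H:=B_1B_1^*+B_2B_2^*,\quad K:=B_1^*B_1+B_2^*B_2.
\]
For $0\le g<1/\sqrt2$, consider the potential
\begin{equation}\label{eq:Vg}
V_g:=H^2-\tfrac g2(HK+KH)-H.
\end{equation}
To see that it is coercive, form the $N\times2N$ matrix $B=[B_1\ B_2]$, so that $H=BB^*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:HK}
\Tr(HK)=\Tr\big(B^*B\,(H\oplus H)\big)\le\sqrt2\,\Tr H^2 .
\end{equation}
Also $\Tr H^2\ge\Tr X_i^4$ for each $i$. So Assumption~\ref{A} holds with $\kappa=(1-\sqrt2g)/4$.

For $2/3<g<1/\sqrt2$, set
\begin{equation}\label{eq:alpha}
\rho(g):=\frac{1+\sqrt{1-2g^2}}{2g},\qquad\alpha(g):=\frac{2\log2}{\log(1/\rho(g))}.
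\end{equation}
As $g$ increases through this interval, $\rho$ decreases from $1$ to $1/\sqrt2$, and $\alpha$ decreases from $\infty$ to $4$.

\begin{theorem}\label{thm:main}
Let $X$ have the law~\eqref{eq:gibbs} with $V=V_g$.
\begin{enumerate}[label=(\alph*)]
\item If $0\le g<2/3$, then for all $\beta\ge1$ we have $\|X\|\le C$ with probability at least $1-e^{-N}$.
\item If $2/3<g<1/\sqrt2$, then there is some $\beta_0(g)$ such that the following holds for all $\beta\ge\beta_0(g)$, with $\alpha=\alpha(g)$. With probability at least $1-e^{-N}$,
\begin{equation}\label{eq:power}
c\,(N/k)^{1/\alpha}\le s_k(X)\le C\,(N/k)^{1/\alpha}\qquad\text{for all }1\le k\le cN.
\end{equation}
In addition,
\begin{equation}\label{eq:small}
\Prob(\|X\|\le R)\le\exp\big(-cR^{-\alpha}N^2\big)\qquad\text{for all }1\le R\le cN^{1/\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}
\noindent The proof is in Appendix~\ref{app:main}.

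The bound~\eqref{eq:power} runs from the largest eigenvalue down to the bulk. The growth of the norm is therefore visible in the limiting spectrum. Let $\nu_N$ be the average of the empirical eigenvalue distributions of $X_1,\dots,X_4$.

\begin{corollary}\label{cor:moments}
In the setting of Theorem~\ref{thm:main}(b), almost surely the sequence $(\nu_N)$ is tight, and each of its limit points $\nu$ satisfies $\nu(|x|>R)\asymp R^{-\alpha}$ for $R\ge C$. For large $N$, with probability at least $1-e^{-N}$ and with constants depending also on $\gamma$,
\[
\frac1N\sum_{i=1}^4\Tr|X_i|^\gamma\asymp
\begin{cases}1,&0<\gamma<\alpha,\\ \log N,&\gamma=\alpha,\\ N^{\gamma/\alpha-1},&\gamma>\alpha.\end{cases}
\]
\end{corollary}
\noindent The proof is in Appendix~\ref{app:cors}.

For example, $g=12/17$ gives $\rho=3/4$ and $\alpha\approx4.82$, so the normalized sixth moment grows like a power of $N$. Letting $g\uparrow1/\sqrt2$ shows that the gain $q-p$ in Theorem~\ref{thm:upper} cannot be bounded below in terms of $d$ and $p$ alone. The model is invariant under unitary mixing of $(B_1,B_2)$, so the four Hermitian matrices have the same law, and the expected moments diverge for each of them.

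\medskip\noindent\emph{Proof overview:} Let $h_1\ge\dots\ge h_N$ be the eigenvalues of $H$. They are also the top $N$ eigenvalues of $B^*B$, and each occurs twice in $H\oplus H$. By~\eqref{eq:HK} and von Neumann's trace inequality, the least energy compatible with $h$ is
\begin{equation}\label{eq:Q}
Q(h):=\sum_{k=1}^N\big(h_k^2-g\,h_kh_{\lceil k/2\rceil}-h_k\big).
\end{equation}
This is a quadratic energy on a binary tree, in which $\lceil k/2\rceil$ is the parent of $k$. The adjacency operator of the infinite tree has norm $2\sqrt2$ on $\ell^2$ and norm $3$ on $\ell^\infty$, a gap familiar from Kesten's work~\cite{Kes}. The first norm gives the coercivity threshold $1/\sqrt2$, and the second gives the confinement threshold $2/3$. Between them, the minimizer of $Q$ grows geometrically from the leaves to the root.

A sample does not have aligned singular vectors. The main step is to show that its top $r$ singular values can nevertheless be changed by a perturbation of rank $O(r)$, at a cost no larger than the change in $Q$. Proposition~\ref{prop:quasi} then shows that the dyadic averages of $h$ approximately solve a linear recurrence, whose dominant root is $\rho(g)$.

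\subsection{Stability and non-existence of free Gibbs laws}

The failure of confinement does not depend on the exact form of~\eqref{eq:Vg} or on its symmetries.

\begin{theorem}\label{thm:open}
Fix $g\in(2/3,1/\sqrt2)$ and $\alpha'>\alpha(g)$. There are $\epsilon>0$ and $\beta_0$ such that every self-adjoint quartic $V$ in four variables, with coefficients within $\epsilon$ of those of $V_g$, has the following properties. It satisfies Assumption~\ref{A}, and for all $\beta\ge\beta_0$, the lower bound in~\eqref{eq:power} and the bound~\eqref{eq:small} hold with $\alpha'$ in place of $\alpha$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:open}.

Since~\eqref{eq:small} holds at speed $N^2$, every finite cut-off changes the free energy. This gives a negative answer to the existence question in Voiculescu's problem.

\begin{corollary}\label{cor:nogibbs}
For $V$ and $\beta$ as in Theorem~\ref{thm:open}, the supremum~\eqref{eq:var} is finite, and every bounded tuple $x$ satisfies
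\[
\chi(x)-\beta\,\tau(V(x))\le\mathcal V-c\,(1+\|x\|)^{-\alpha'}.
\]
In particular, the potential $\beta V$ has no free Gibbs law.
\end{corollary}
\noindent The proof is in Appendix~\ref{app:cors}.

The corollary concerns maximizers. It does not exclude bounded solutions of the Schwinger--Dyson equations. However, no such solution can be the large $N$ limit of these models, and neither can any other solution with finite moments of all orders.

\section{Discussion}\label{sec:disc}

A coercive potential of degree $p$ always controls moments slightly beyond order $p$. For quartic potentials nothing more is true in general: every tail exponent above four occurs, and power-law tails persist on an open set of potentials. A theory of large $N$ limits that covers all coercive polynomials must therefore allow unbounded operators with only finitely many moments.

Several questions remain. Our examples use four Hermitian matrices, and we do not know whether two or three suffice, possibly in higher degree. We have not treated the critical coupling $g=2/3$, nor identified the range of temperatures in which Theorem~\ref{thm:main}(b) holds. Finally, Corollary~\ref{cor:moments} describes all limit points of the spectral distribution, but does not show that there is only one.

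\section*{Appendices}
\appendix

Appendix~\ref{app:proofs} proves the proposition and the theorems, Appendix~\ref{app:corollaries} proves the corollaries, and Appendix~\ref{app:aux} proves two auxiliary lemmas.

\section{Proofs}\label{app:proofs}

We use Horn's inequality $\sum_js_j(M_1\cdots M_l)\le\sum_j\prod_is_j(M_i)$; see~\cite[Chapters~III--IV]{Bh}. If one factor has rank at most $k$, only the terms with $j\le k$ survive. For $l\le p$, H\"older's inequality then gives
\begin{equation}\label{eq:holder}
|\Tr(M_1\cdots M_l)|\le k\prod_{i=1}^l|M_i|_k .
\end{equation}
Let $W$ be a polynomial of degree at most $l\le p$, with coefficients bounded by $b$. Expanding its monomials and applying~\eqref{eq:holder}, we get
\begin{equation}\label{eq:lip}
|\Tr W(X+Y)-\Tr W(X)|\le C_{d,p}\,b\,k\,|Y|_k\big(1+|X|_k+|Y|_k\big)^{l-1}\qquad\text{if }\rank Y\le k.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:quasi}}\label{app:quasi}

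We need the following covering bound, which is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
For an integer $k\ge1$ and $a,\delta>0$, there is a set $\net(k,a,\delta)\subset\Herm^d$ of tuples of rank at most $k$, with
\[
\log|\net(k,a,\delta)|\le C_d\,kN\log(2+a/\delta),
\]
that contains a point within operator norm $\delta$ of each $Y\in\Herm^d$ with $\rank Y\le k$ and $|Y|_k\le a$.
\end{lemma}

For deterministic $Y$, translation invariance of Lebesgue measure gives
\begin{equation}\label{eq:shift}
\E\exp\big\{\beta N\big(\Tr V(X)-\Tr V(X+Y)\big)\big\}=1 .
\end{equation}
For integers $k\ge r$ and $l\ge1$, put $\net_{k,l}:=\net(k,2^l,\beta^{-1}2^{-l(p-1)})$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:onnet}
\beta N\big(\Tr V(X)-\Tr V(X+Y')\big)\le\log|\net_{k,l}|+l+2kN+t
\end{equation}
holds for all these $k,l$ and all $Y'\in\net_{k,l}$, except on an event of probability at most $\sum_{k\ge r}\sum_{l\ge1}e^{-l-2kN-t}\le e^{-rN-t}$.

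Suppose that~\eqref{eq:onnet} holds, and let $\rank Y\le k$. Take the least $l\ge1$ such that $a:=2^l\ge|X|_k+|Y|_k$. Then $a\le2(1+|X|_k+|Y|_k)$. Choose $Y'\in\net_{k,l}$ with $\|Y-Y'\|\le\beta^{-1}a^{1-p}$. Since $Y'-Y$ has rank at most $2k$ and $|X+Y|_{2k}\le a$, the bound~\eqref{eq:lip} gives
\[
|\Tr V(X+Y')-\Tr V(X+Y)|\le Ck/\beta .
\]
By Lemma~\ref{lem:net}, the right side of~\eqref{eq:onnet} is at most $CkN\log(2+\beta a^p)+t$. These two estimates imply~\eqref{eq:quasi}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We claim that on $\Omega_r(t)$, for every integer $k\ge r$,
\begin{equation}\label{eq:RH}
|X|_k^p\le C\Big(1+s_{k+1}(X)^p+\frac t{\beta Nk}\Big),
\end{equation}
where $C$ depends only on $d$, $p$, $\kappa$ and a bound on the coefficients of $V$. In particular, since $s_{N+1}(X)=0$,
\begin{equation}\label{eq:bulk}
|X|_N^p\le C\Big(1+\frac t{\beta N^2}\Big)\qquad\text{on }\Omega_r(t),\text{ for } r\le N.
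\end{equation}

We first deduce the theorem. Work on $\Omega_r$, and put $T_k:=\sum_{j\le k}(1+s_j(X)^p)$, so that $k|X|_k^p\le T_k\le k+dk|X|_k^p$. By~\eqref{eq:RH}, there is a constant $M>1$ with $T_k\le Mk(T_{k+1}-T_k)$ for all $k\ge r$. Bernoulli's inequality gives
\[
T_{k+1}\ge\Big(1+\frac1{Mk}\Big)T_k\ge\Big(\frac{k+1}k\Big)^{1/M}T_k .
\]
Hence $T_k\le(k/N)^{1/M}T_N$ for $r\le k\le N$, and $T_N\le CN$ by~\eqref{eq:bulk}. So $|X|_k^p\le C(N/k)^{1-1/M}$, which is the theorem with $q=pM/(M-1)$.

\subsubsection{Proof of claim~\eqref{eq:RH}}

Write $X=X'+Z$, where $Z_i$ is the part of the spectral decomposition of $X_i$ that belongs to its $k$ eigenvalues of largest modulus. If $k\ge N$, take $Z=X$. Set $a:=|Z|_k=|X|_k$ and $s:=\|X'\|=s_{k+1}(X)$.

The difference $\Tr V(X'+Z)-\Tr V(X')$ is $\Tr P(Z)$ plus a linear combination of traces of words of length at most $p$ that contain between $1$ and $p-1$ letters from $Z$. By Assumption~\ref{A}, the bound~\eqref{eq:holder} and Young's inequality,
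\[
\Tr V(X)-\Tr V(X')\ge\kappa ka^p-Ck\sum_{j=1}^{p-1}a^j(1+s)^{p-j}\ge\frac\kappa2ka^p-Ck(1+s)^p .
\]
On the other hand, \eqref{eq:quasi} with $Y=-Z$ bounds the left side by $C_0k(1+2a)+t/(\beta N)$, because $\beta^{-1}\log(1+\beta+2a)\le1+2a$. As $p\ge2$, the term linear in $a$ can be absorbed, and~\eqref{eq:RH} follows.\qed

\subsection{Proof of Theorem~\ref{thm:convex}}\label{app:convex}

Let $\kappa_0$ be the coercivity constant of $P_0$. For small $\epsilon$, H\"older's inequality shows that $V$ satisfies Assumption~\ref{A} with $\kappa=\kappa_0/2$. Work on $\Omega_1(t)$, and put $R:=\|X\|$. If $R\le2|X|_N$, the conclusion follows from~\eqref{eq:bulk}.

Otherwise, choose $i$ with $\|X_i\|=R$. This matrix has orthonormal eigenvectors $v$ and $w$ whose eigenvalues have modulus $R$ and less than $R/2$, respectively. Let $U:=I-(v-w)(v-w)^*$ be the reflection that exchanges them, and define $Y:=(UXU-X)/2$ componentwise. Then $\rank Y\le2$ and $\|Y\|\le R$. Applying $Y_i$ to $v$ shows that $\|Y\|\ge R/4$.

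Conjugation by $U$ fixes $X+Y$ and changes the sign of $Y$. Hence $\phi(u):=\Tr P_0(X+Y+uY)$ is an even convex polynomial in $u$, with leading coefficient $\Tr P_0(Y)\ge\kappa_0(R/4)^p$. By Chebyshev's theorem, a monic polynomial of degree $p$ has supremum norm at least $2^{1-p}$ on $[-1,1]$. Therefore
\[
\Tr P_0(X)-\Tr P_0(X+Y)=\phi(-1)-\phi(0)=\max_{|u|\le1}|\phi(u)-\phi(0)|\ge2^{1-3p}\kappa_0R^p .
\]
By~\eqref{eq:lip}, replacing $P_0$ by $V$ changes the left side by at most $C_{d,p}\,\epsilon(1+R)^p+C(1+R)^{p-1}$. We fix $\epsilon$ small in terms of $d,p,\kappa_0$, and use~\eqref{eq:quasi} with $k=2$. This gives $cR^p\le C(1+R)^{p-1}+t/(\beta N)$, and so $R^p\le C(1+t/(\beta N))$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Here $d=p=4$, and constants depend only on $g$. We may assume $N\ge2$, since for $N=1$ part (a) follows from~\eqref{eq:bulk} and part (b) is vacuous when $c<1$.

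The map $X\mapsto B$ is a real-linear bijection from $\Herm^4$ to $\C^{N\times2N}$, and we write $\mathcal E(B):=\Tr V_g(X)$. Each $X_i$ is the real or imaginary part of a block of $B$. Conversely, $B$ is a sum of four matrices whose singular values are those of $X_1,\dots,X_4$. The inequality $s_{k+l-1}(M+M')\le s_k(M)+s_l(M')$ and the triangle inequality thus give
\begin{equation}\label{eq:compare}
s_{2k-1}(X)\le s_k(B),\qquad s_{4k-3}(B)\le4s_k(X),\qquad|X|_k\le|B|_k\le4|X|_k .
\end{equation}
Let $h_k:=s_k(B)^2$, and recall the function $Q$ from~\eqref{eq:Q}. The following deterministic lemma is proved in Appendix~\ref{app:align}.

\begin{lemma}\label{lem:align}
Let $1\le r\le N/2$, and let $h'\in[0,\infty)^N$ satisfy $h'_k=h_k$ for all $k>r$. There is a matrix $B'\in\C^{N\times2N}$, whose squared singular values are the entries of $h'$ in some order, such that
\[
\rank(B'-B)\le5r\qquad\text{and}\qquad\mathcal E(B')-\mathcal E(B)\le Q(h')-Q(h).
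\]
\end{lemma}

Let $J:=\lfloor\log_2N\rfloor$. Define the dyadic averages $m_j:=2^{-j}\sum_{k\le2^j}h_k$ for $0\le j\le J$, and put $m_{-1}:=m_0$. They satisfy $m_{j+1}\le m_j\le2m_{j+1}$. Set $\ell_j:=\log(2+m_j)$ and
\[
L_j:=2m_j-g\,m_{j-1}-2g\,m_{j+1}\qquad(0\le j<J).
\]
We claim that for $0\le j<J$, on the event $\Omega_{2^j}$,
\begin{subequations}
\begin{gather}
m_j\le C(1+h_{2^j}),\label{eq:avg}\\
1-\delta_\beta\,\ell_j\le L_j\le C\ell_j,\qquad\text{where }\delta_\beta:=C\beta^{-1/2}\log(1+\beta).\label{eq:rec}
\end{gather}
\end{subequations}
We first derive the theorem from these claims.

Part (a) is immediate. On $\Omega_1$ we have $(2-3g)m_0\le L_0\le C\log(2+m_0)$, and hence $\|X\|^2\le m_0\le C$.

\subsubsection{Solving the recurrence}

Let $2/3<g<1/\sqrt2$. The definition of $L_j$ reads $m_{j+1}=m_j/g-m_{j-1}/2-L_j/(2g)$. The characteristic roots of this recurrence are $\rho=\rho(g)$ and $\sigma=1/(2\rho)$, and $1/2<\sigma<\rho<1$. Put $G_n:=(\rho^n-\sigma^n)/(\rho-\sigma)$, so that $G_0=0$, $G_1=1$ and $0\le G_n\le C\rho^n$. By induction on $n$, for $0\le j\le n\le J$,
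\begin{equation}\label{eq:solve}
m_n=G_{n-j+1}\,m_j-\tfrac12G_{n-j}\,m_{j-1}-\frac1{2g}\sum_{i=j}^{n-1}G_{n-i}L_i .
\end{equation}
For $i\le n$ we have $m_i\le2^{n-i}m_n$, and so $\ell_i\le(1+n-i)\ell_n$. Since $\rho<1$, it follows that
\begin{equation}\label{eq:logs}
\sum_{i=0}^{n-1}G_{n-i}\,\ell_i\le C\ell_n .
\end{equation}

Fix $j<n\le J$, and work on $\Omega_{2^j}$. Inserting the lower bound of~\eqref{eq:rec} into~\eqref{eq:solve}, and using $G_1=1$ and~\eqref{eq:logs}, we find that
\[
m_n+\tfrac12-C\delta_\beta\ell_n\le C\rho^{n-j}m_j .
\]
Choose $\beta_0$ so that the coefficient of $\ell_n$ is at most $1/4$ in modulus for $\beta\ge\beta_0$. As $\ell_n\le1+m_n$, we obtain
\begin{equation}\label{eq:decay}
1+m_n\le C\rho^{n-j}m_j .
\end{equation}
By~\eqref{eq:alpha}, $\rho^{j-J}\asymp(N/2^j)^{2/\alpha}$. Taking $n=J$ therefore gives
\begin{equation}\label{eq:mlow}
m_j\ge c\,(N/2^j)^{2/\alpha}\qquad\text{on }\Omega_{2^j},\text{ for }0\le j<J.
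\end{equation}

For the matching upper bound, work on $\Omega_1$ and use~\eqref{eq:solve} with $j=0$ and $n=J$. Because $m_{-1}=m_0$, the coefficient of $m_0$ is
\[
G_{J+1}-\tfrac12G_J=\rho^J+(\sigma-\tfrac12)G_J\ge\rho^J .
\]
The upper bound of~\eqref{eq:rec} and~\eqref{eq:logs} give $\rho^Jm_0\le m_J+C\ell_J$. Moreover, $m_J\le2|B|_N^2\le C$ by~\eqref{eq:compare} and~\eqref{eq:bulk}. So $m_0\le C\rho^{-J}$, and~\eqref{eq:decay} yields
\begin{equation}\label{eq:mup}
m_j\le C\,(N/2^j)^{2/\alpha}\qquad\text{on }\Omega_1,\text{ for }0\le j\le J.
\end{equation}

\subsubsection{From averages to singular values}\label{app:finish}

Work on $\Omega_1$. Given $k\le N$, let $2^j$ be the largest power of two not exceeding $\lceil k/2\rceil$. Then $s_k(X)^2\le h_{\lceil k/2\rceil}\le m_j$ by~\eqref{eq:compare}, so~\eqref{eq:mup} gives the upper bound in~\eqref{eq:power} for every $k\le N$.

By~\eqref{eq:mlow} and~\eqref{eq:avg}, there is some $c_1\in(0,1/2)$ such that $h_{2^j}\ge c(N/2^j)^{2/\alpha}$ whenever $2^j\le c_1N$. Given $k\le c_1N/8$, choose $j$ with $4k\le2^j<8k$. Then $16s_k(X)^2\ge h_{2^j}$ by~\eqref{eq:compare}, which gives the lower bound in~\eqref{eq:power}.

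To prove~\eqref{eq:small}, let $r=2^j$ be the largest power of two not exceeding $c_2R^{-\alpha}N$, where $c_2\in(0,1/2)$ is a small constant. It exists when $R\le(c_2N)^{1/\alpha}$. On $\Omega_r$, the bound~\eqref{eq:mlow} gives
\[
16\|X\|^2\ge h_1\ge m_j\ge c\,c_2^{-2/\alpha}R^2>16R^2 .
\]
Hence $\Prob(\|X\|\le R)\le e^{-rN}\le\exp(-c_2R^{-\alpha}N^2/2)$.

\subsubsection{Proof of claims~\eqref{eq:avg} and~\eqref{eq:rec}}

For later use, we allow $V=V_g+W$, where $W$ is self-adjoint of degree at most four and has coefficients bounded by $\epsilon\in[0,\epsilon_0]$. We fix $\epsilon_0(g)$ so small that all such $V$ satisfy Assumption~\ref{A} with a common $\kappa$. The constants in~\eqref{eq:quasi} and~\eqref{eq:RH} then depend only on $g$.

Put $r:=2^j\le N/2$, and work on $\Omega_r$. By~\eqref{eq:compare} and~\eqref{eq:RH},
\begin{equation}\label{eq:local}
|X|_{10r}\le|B|_{10r}\le4|X|_{10r}\le C\big(1+s_{10r+1}(X)\big)\le C\sqrt{1+h_r}.
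\end{equation}
Since $m_j\le|B|_r^2\le\sqrt{10}\,|B|_{10r}^2$, this proves~\eqref{eq:avg}.

Let $\lambda$ be a real number with $-h_r\le\lambda\le1+m_j$, and set $h'_k:=h_k+\lambda\mathbf 1\{k\le r\}$. We have $\sum_{k\le r}h_{\lceil k/2\rceil}=rm_{j-1}$, including when $j=0$, and $\sum_{k\le2r}h_k=2rm_{j+1}$. Therefore
\[
Q(h')-Q(h)=r\big\{\lambda(L_j-1)+(1-g)\lambda^2\big\}.
\]
Let $B'$ be given by Lemma~\ref{lem:align}, and let $X+Y$ be the tuple corresponding to it. Then $\rank Y\le10r$. Each ordered singular value of $B'$ exceeds that of $B$ by at most $\sqrt{1+m_j}$. Using~\eqref{eq:local} and $h_r\le m_j$, we get
\[
|Y|_{10r}\le|B|_{10r}+|B'|_{10r}\le C\sqrt{1+m_j}.
\]
Now apply~\eqref{eq:quasi} with $k=10r$, and bound the contribution of $W$ by~\eqref{eq:lip}. After division by $r$, this gives
\begin{equation}\label{eq:basic}
\lambda(L_j-1)+\lambda^2\ge-C\,\frac{\log(1+\beta)}\beta\,\ell_j-C\epsilon(1+m_j)^2 .
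\end{equation}
Here we used $\log(1+\beta+C\sqrt{1+m_j})\le C\log(1+\beta)\,\ell_j$.

Take $\epsilon=0$. The choice $\lambda=\beta^{-1/2}$ gives the lower bound in~\eqref{eq:rec}. If $h_r\ge1$, the choice $\lambda=-1$ gives the upper bound. If $h_r<1$, then $L_j\le2m_j\le C$ by~\eqref{eq:avg}, so the upper bound holds in this case too.\qed

\subsection{Proof of Theorem~\ref{thm:open}}\label{app:open}

Choose $g'\in(2/3,g)$ with $\alpha(g')=\alpha'$. Let $\epsilon\le\epsilon_0$, and define $\eta>0$ by $\eta^2:=\epsilon+\beta^{-1}\log(1+\beta)$. We can make $\eta$ as small as we wish through the choice of $\epsilon$ and $\beta_0$, and we assume $\eta\le1$. Taking $\lambda=\eta(1+m_j)$ in~\eqref{eq:basic} shows that $L_j\ge1-C\eta(1+m_j)$ on $\Omega_{2^j}$. Equivalently,
\[
(2+C\eta)m_j-g\,m_{j-1}-2g\,m_{j+1}\ge1-C\eta .
\]
Make $\eta$ so small that $2+C\eta\le2g/g'$ and $C\eta\le1/2$. Multiplying by $g'/g$, we obtain
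\[
2m_j-g'm_{j-1}-2g'm_{j+1}\ge\tfrac14\qquad\text{on }\Omega_{2^j},\text{ for }0\le j<J.
\]
The identity~\eqref{eq:solve} is purely algebraic, so we may use it with $g'$ in place of $g$ and with $n=J$. On $\Omega_{2^j}$ it gives $0\le m_J\le C\rho(g')^{J-j}m_j-1/(8g')$. Thus~\eqref{eq:mlow} holds with $\alpha'$ in place of $\alpha$. In Section~\ref{app:finish}, the lower bound in~\eqref{eq:power} and the bound~\eqref{eq:small} were derived from~\eqref{eq:mlow}, \eqref{eq:avg} and~\eqref{eq:compare} alone. All three hold for $V$, so the theorem follows.\qed

\section{Proofs of corollaries}\label{app:corollaries}

\subsection{Proof of Corollary~\ref{cor:var}}\label{app:var}

We first compare $F$ with $F(R)$. Let $C_1\ge1$ be the constant in Theorem~\ref{thm:upper}. Fix $\theta\in(0,1)$, and put $k:=\lceil\theta N\rceil$, $a:=C_1(N/k)^{1/q}$ and $R:=2C_1\theta^{-1/q}\ge a+1$.

With probability at least $1/2$ we have $|X|_k\le a$. On this event, the decomposition $X=X'+Z$ from the proof of~\eqref{eq:RH} satisfies $\|X'\|\le a$ and $|Z|_k\le a$. Choose $Y\in\net:=\net(k,a,1)$ with $\|Y+Z\|\le1$. Then $\|X+Y\|\le R$, and~\eqref{eq:lip} gives $\Tr V(X+Y)\le\Tr V(X)+Cka^p$. For fixed $Y$, the change of variables $X\mapsto X+Y$ shows that these two inequalities hold together with probability at most $e^{C\beta Nka^p}\Prob(\|X\|\le R)$. Summing over $\net$ gives
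\[
\tfrac12\le|\net|\,e^{C\beta Nka^p}\,\Prob(\|X\|\le R).
\]
We have $\log|\net|\le CNka^p$ and $ka^p/N\to C_1^p\theta^{1-p/q}$. Hence $F-F(R)\le C\beta\theta^{1-p/q}\le C\beta R^{p-q}$.

It remains to identify $\sup_RF(R)$ with $\mathcal V$, which is a standard compactness argument. On $\Gamma_R(x;m,N,\epsilon)$ with $m\ge p$, the normalized energy is within $C\epsilon$ of $\tau(V(x))$. Restricting the integral to this set and letting $\epsilon\to0$ gives
\begin{equation}\label{eq:chiF}
\chi(x)-\beta\,\tau(V(x))\le F(R)\qquad\text{whenever }\|x\|<R.
\end{equation}
Conversely, fix $R$ and $\eta>0$. The laws of tuples of norm at most $R$ form a compact set for the convergence of moments. Each such law $x$ has a neighborhood, given by a pair $(m,\epsilon)$, on which the energy is within $\eta$ of $\tau(V(x))$, and for which the upper limit in the definition of $\chi$, with cut-off $R+1$, is at most $\max\{\chi(x),-1/\eta\}+\eta$. Passing to a finite subcover gives
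\[
F(R)\le\max\{\mathcal V,\ \beta C_R-1/\eta\}+(1+\beta)\eta,
\]
where $C_R$ bounds $|\tau(V(x))|$ for $\|x\|\le R$. A free semicircular family has finite entropy~\cite{V94}, so $\mathcal V>-\infty$. Letting $\eta\to0$ gives $F(R)\le\mathcal V$, and thus $F=\sup_RF(R)=\mathcal V$. Finally, $F<\infty$ by comparison with a Gaussian integral, since $\Tr V(X)\ge c\sum_i\Tr X_i^2-CN$.\qed

\subsection{Proofs of Corollaries~\ref{cor:moments} and~\ref{cor:nogibbs}}\label{app:cors}

For every non-decreasing function $f\ge0$,
\[
\sum_{k\le N}f(s_k(X))\le\sum_{i=1}^4\Tr f(|X_i|)\le4\sum_{k\le N}f(s_k(X)).
\]
Work on the event in~\eqref{eq:power}, whose upper bound extends to all $k\le N$ by monotonicity. The choice $f(u)=u^\gamma$ gives the moment estimates. The choice $f(u)=\mathbf 1\{u>R\}$ gives $\nu_N(|x|>R)\le CR^{-\alpha}$ for all $R>0$, and $\nu_N(|x|>R)\ge cR^{-\alpha}$ for $C\le R\le cN^{1/\alpha}$. By the Borel--Cantelli lemma, almost surely these bounds hold for all large $N$. Tightness follows, and the portmanteau theorem passes both bounds to limit points, with different constants. This proves Corollary~\ref{cor:moments}.

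In the setting of Corollary~\ref{cor:nogibbs}, the bound~\eqref{eq:small} gives $F(R)\le F-cR^{-\alpha'}$ for each $R\ge1$. By Corollary~\ref{cor:var}, $F=\mathcal V$ is finite. Now apply~\eqref{eq:chiF} with $R=1+\|x\|$.\qed

\section{Proofs of auxiliary results}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}

Taking products reduces the lemma to $d=1$. If $\rank Y\le k$ and $|Y|_k\le a$, then $s_j(Y)\le a(k/j)^{1/p}\le ak/j$ for $j\le k$. For $l\ge0$, let $k_l$ be the number of integers in $(k2^{-l-1},k2^{-l}]$. Then $k_l\le k2^{-l}$ and $\sum_lk_l=k$. Grouping the eigenvalues of $Y$ by these ranges of indices, we can write
\[
Y=\sum_{l}U_lD_lU_l^*,\qquad U_l\in\C^{N\times k_l},\quad\|U_l\|\le1,\quad\|D_l\|\le b_l:=2^{l+1}a,
\]
with each $D_l$ real and diagonal.

The unit ball of a real normed space of dimension $n$ contains an $\eta$-net of itself with at most $(1+2/\eta)^n$ points. We use such nets for $U_l$ and for $D_l/b_l$, in operator norm, with $\eta_l:=2^{-l-1}\delta/(3b_l)$. The resulting approximation of $Y$ is Hermitian and has rank at most $k$, and its error is at most $\sum_l3b_l\eta_l\le\delta$. The logarithm of the number of possible approximations is at most
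\[
\sum_{l\ge0}3Nk2^{-l}\log\big(1+6\cdot4^{l+1}a/\delta\big)\le CkN\log(2+a/\delta).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:align}}\label{app:align}

Write the singular value decomposition as $B=\sum_{k\le N}\sqrt{h_k}\,u_kw_k^*$, where $(u_k)_{k\le N}$ and $w=(w_k)_{k\le2N}$ are orthonormal bases of $\C^N$ and $\C^{2N}$. The vectors $e_{2k-1}:=u_k\oplus0$ and $e_{2k}:=0\oplus u_k$ form an eigenbasis of $H\oplus H$. Set $h_k:=0$ for $k>N$. By~\eqref{eq:HK},
\[
\Tr(HK)=\sum_{k,j\le2N}h_k\,h_{\lceil j/2\rceil}\,|\ip{e_j}{w_k}|^2 .
\]
We measure the misalignment of the two bases by
\[
D_w(k,j):=\min\{k,j\}-\sum_{k'\le k}\sum_{j'\le j}|\ip{e_{j'}}{w_{k'}}|^2\ \ge0 .
\]
Put $\Delta_k:=h_k-h_{k+1}$ and $\widehat\Delta_j:=h_{\lceil j/2\rceil}-h_{\lceil(j+1)/2\rceil}$. Summation by parts in both indices gives
\begin{equation}\label{eq:defect}
\mathcal E(B)=Q(h)+g\sum_{k,j\le2N}\Delta_k\widehat\Delta_j\,D_w(k,j).
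\end{equation}
This identity does not use that $h$ is ordered.

We claim that for each $0\le l\le2N$ there is a random unitary $U$ on $\C^{2N}$, taking finitely many values, such that the basis $w'=(Uw_k)_k$ satisfies
\begin{equation}\label{eq:claim}
\rank(U-I)\le2l,\qquad w'_k\in\C e_k\ \text{ for }k\le l,\qquad\E D_{w'}(k,j)\le D_w(k,j)\ \text{ for all }k,j.
\end{equation}
The middle property implies that $D_{w'}(k,j)=0$ whenever $\min\{k,j\}\le l$.

Apply the claim with $l=2r$, and set $B':=\sum_{k\le N}\sqrt{h'_k}\,u_k(Uw_k)^*$. This matrix differs from $BU^*$ by a matrix of rank at most $r$, so $\rank(B'-B)\le5r$. Now write the identity~\eqref{eq:defect} for $B'$, with $h'$ and $w'$ in place of $h$ and $w$. Only the terms with $k,j>2r$ remain. For these indices, the increments of $h'$ are equal to those of $h$, and all increments of $h$ are non-negative. Hence
\[
\E\,\mathcal E(B')\le Q(h')+g\sum_{k,j>2r}\Delta_k\widehat\Delta_j\,D_w(k,j)\le Q(h')+\mathcal E(B)-Q(h).
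\]
Some value of $U$ does at least as well as the average, which proves the lemma.

\subsubsection{Proof of claim~\eqref{eq:claim}}

We use induction on $l$, starting from $U=I$ when $l=0$. By conditioning on the earlier steps, it suffices to treat a basis $w$ with $w_k\in\C e_k$ for all $k<l$. For such a basis we must find $U$ with $\rank(U-I)\le2$ that has the last two properties in~\eqref{eq:claim}.

If $w_l\in\C e_l$, take $U=I$. Otherwise, let $\Pi$ be the complex plane spanned by $w_l$ and $e_l$. It is orthogonal to $w_1,\dots,w_{l-1}$. Let $w^\perp$ and $e^\perp$ be unit vectors in $\Pi$ that are orthogonal to $w_l$ and $e_l$, respectively. We take inner products to be linear in the second argument. Since $|\ip{e^\perp}{w^\perp}|\le1$, there is a random complex number $\omega$ of modulus one, taking at most two values, with $\E\omega=\ip{e^\perp}{w^\perp}$. Define the unitary $U$ by
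\[
Uw_l=e_l,\qquad Uw^\perp=\omega e^\perp,\qquad U=I\ \text{ on }\Pi^\perp .
\]
Then $w'_k\in\C e_k$ for $k\le l$. In particular, $D_{w'}(k,j)=0\le D_w(k,j)$ when $\min\{k,j\}\le l$.

For $k',j'>l$, we can write $w_{k'}=aw^\perp+\widetilde w$ and $e_{j'}=be^\perp+\widetilde e$, with $a,b\in\C$ and $\widetilde w,\widetilde e\in\Pi^\perp$. Thus
\[
\E\ip{e_{j'}}{Uw_{k'}}=\bar b\,a\,\E\omega+\ip{\widetilde e}{\widetilde w}=\ip{e_{j'}}{w_{k'}},
\]
and Jensen's inequality gives $\E|\ip{e_{j'}}{w'_{k'}}|^2\ge|\ip{e_{j'}}{w_{k'}}|^2$. The squared overlaps of two orthonormal bases form a doubly stochastic matrix, so
\[
D_w(k,j)=2N-\max\{k,j\}-\sum_{k'>k}\sum_{j'>j}|\ip{e_{j'}}{w_{k'}}|^2,
\]
and the same formula holds for $w'$. It follows that $\E D_{w'}(k,j)\le D_w(k,j)$ for $k,j>l$ as well.\qed

\end{document}
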